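\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb R}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\title{Space-time estimates of the 3D two-fluid compressible Navier-Stokes-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We determine the pointwise space-time behavior of small, smooth, localized solutions of the two-fluid compressible Navier-Stokes-Maxwell system in $\R^3$, for arbitrary viscosities, pressure laws, masses and charges. The generalized Huygens' principle holds only after a third wave is added to the diffusion wave and the Huygens' wave. This magnetic wave lives on the scale $|x|\sim t^{1/4}$. It has size $t^{-1}$ in the magnetic field and $t^{-5/4}$ in the momenta, so it dominates both classical waves in $L^\infty$. We identify the leading term of each wave and obtain sharp $L^r$ rates for all $1<r\le\infty$, with transitions at $r=2$ and $r=3$. Cancellations in Green's function show that the charge, the current and the magnetic field are bounded by non-propagating waves. The one-fluid system is also covered.

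\medskip
\noindent{\bf Key Words:} Green's function; Navier-Stokes-Maxwell system; generalized Huygens' principle; regularity loss.

\noindent{\bf MSC2020:} 35B40; 35E05; 35Q35; 35Q61.

\section{Introduction}

A plasma made of viscous ions $(+)$ and electrons $(-)$, moving in their own electromagnetic field, is governed by the two-fluid Navier-Stokes-Maxwell (NSM) system
\begin{equation}\label{nsm}
\left\{\begin{array}{l}
\partial_t\rho_\pm+\dv m_\pm=0,\\
\partial_tm_\pm+\dv(m_\pm\otimes u_\pm)+\nabla P_\pm(\rho_\pm)=\mathcal L_\pm u_\pm+e_\pm(\rho_\pm E+m_\pm\times B),\\
\partial_tE-\cu B=-e_+m_+-e_-m_-,\qquad \partial_tB+\cu E=0,\\
\dv E=e_+\rho_++e_-\rho_-,\qquad \dv B=0.
\end{array}\right.
\end{equation}
Here $x\in\R^3$, $\rho_\pm$ are the mass densities, $u_\pm$ the velocities, $m_\pm=\rho_\pm u_\pm$ the momenta, and $e_+>0>e_-$ the charge-to-mass ratios. The pressures are smooth with $P_\pm'>0$. The viscous operators are $\mathcal L_\pm=\mu_\pm\Delta+\mu_\pm'\nabla\dv$, where $\mu_\pm>0$ and $\mu_\pm+\mu'_\pm>0$. We perturb a neutral state at rest:
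\begin{equation}\label{data}
(\rho_\pm,m_\pm,E,B)|_{t=0}=(\rho_{\pm,0},m_{\pm,0},E_0,B_0)\to(\bar\rho_\pm,0,0,0)\quad\text{as }|x|\to\infty,
\end{equation}
where $\bar n:=e_+\bar\rho_+=-e_-\bar\rho_->0$.

For the compressible Navier-Stokes equations the space-time structure of small solutions is well understood, through the work of Hoff and Zumbrun \cite{HZ1,HZ2}, Liu and Wang \cite{LW}, Liu and Noh \cite{LN} and Deng and Yu \cite{DY}. A solution is bounded by a diffusion wave centered at the origin plus a Huygens' wave centered on the sound cone. This is the generalized Huygens' principle. For electrostatic plasmas, Wang and Wu \cite{WW0} showed that the sound wave is absent in the unipolar Navier-Stokes-Poisson system. Wu and Wang then proved the principle for the bipolar system (BNSP), first for equal coefficients \cite{WW1} and later for unequal viscosities and equal sound speeds \cite{WW2}.

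Less is known when the magnetic field is kept. Duan \cite{Du} analyzed Green's function of the one-fluid NSM system in Fourier space. He found a mode damped like $e^{-|\xi|^4t}$ at low frequency, and a loss of regularity at high frequency. For small smooth data in $L^1$ he proved that the density, velocity, electric field and magnetic field decay in $L^2$ like
\begin{equation}\label{duan}
t^{-1},\qquad t^{-5/8},\qquad t^{-3/4}\log t,\qquad t^{-3/8},
\end{equation}
and he noted that the first and third rates fall short of the linear rates $t^{-5/4}$ and $t^{-3/4}$. Liu and Su \cite{LS} treated the non-isentropic one-fluid system. For two fluids, Wang, Feng and Li \cite{WFL} constructed global periodic solutions, and Feng, Li, Mei and Wang \cite{FLMW} obtained decay rates in $L^r(\R^3)$ for $r\ge2$. Optimal decay for the incompressible model with Ohm's law was proved recently in \cite{HIS,SH}. These results measure the size of the solution but do not locate it in space. Li, Yang and Zhong \cite{LYZ} obtained pointwise estimates for the Vlasov-Maxwell-Boltzmann system in one dimension. To our knowledge, no pointwise space-time estimate has been proved for the 3D compressible NSM system, with one fluid or with two.

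The purpose of this paper is to prove such estimates and to identify the waves in them. We start from the key idea of \cite{WW2}. When the coefficients of the two fluids differ, the linearized system does not split into a neutral and a charged subsystem, and wave operators appear throughout Green's function. However, if a combination of entries makes the acoustic amplitude vanish to second order at $\xi=0$, then its kernel is bounded by a diffusion wave. We also take from \cite{WW2} the use of the field stress to put the total force in conservation form.

Three new difficulties arise for \eqref{nsm}. First, the $|\xi|^4$ mode creates a third wave which decays more slowly than the other two, and its stress radiates sound. This requires new convolution estimates, which we prove in Lemma \ref{L:conv}. Second, the square of the Huygens' wave is a source for the magnetic field, which diffuses too slowly to absorb it directly. We show that this source always carries an extra factor $t^{-1/2}$, which is exactly the gain needed. Third, because of the regularity loss, the high frequency part of Green's function is not an exponentially damped singular kernel as in \cite{LW,WW2}. We handle it by local interpolation against a high Sobolev norm, a device familiar from quasilinear wave equations.

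To state the results, put $\bar\rho=\bar\rho_++\bar\rho_-$, $c_\pm^2=P'_\pm(\bar\rho_\pm)$ and
\begin{gather*}
c^2=\frac{\bar\rho_+c_+^2+\bar\rho_-c_-^2}{\bar\rho},\qquad
\nu=\frac{\mu_++\mu_-}{\bar\rho},\qquad
\nu_*=\frac{\mu_++\mu_+'+\mu_-+\mu_-'}{2\bar\rho},\\
\kappa=\frac{\mu_+\mu_-}{\bar n^2(\mu_++\mu_-)},\qquad
\gamma_\pm=\frac{\pm\mu_\mp}{\bar n(\mu_++\mu_-)},\qquad
\theta=\frac{c_+^2-c_-^2}{(e_+-e_-)\bar\rho}.
\end{gather*}
With $\tau=1+t$ and $\ell=\tau^{1/2}+\big||x|-ct\big|$, the diffusion wave, the Huygens' wave and the magnetic waves are
\begin{equation}\label{waves}
D=(\tau^{1/2}+|x|)^{-3},\qquad H=(\tau+|x|)^{-1/2}\ell^{-3},\qquad M_n=(\tau^{1/4}+|x|)^{-n}.
\end{equation}
Thus $D\sim\tau^{-3/2}(1+|x|^2/\tau)^{-3/2}$ and $H\le\tau^{-2}(1+(|x|-ct)^2/\tau)^{-3/2}$, which are the usual profiles.

\begin{theorem}\label{T1}
There is an absolute integer $N$, and there are $\eps_0,C>0$ depending on the parameters of the system, such that the following holds. Assume that $\dv E_0=e_+\rho_{+,0}+e_-\rho_{-,0}$, $B_0=\cu A_0$ and
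\begin{equation}\label{small}
\eps:=\big\|\jx^5(\rho_{\pm,0}-\bar\rho_\pm,m_{\pm,0},E_0,B_0,A_0)\big\|_{H^N}\le\eps_0 .
\end{equation}
Then \eqref{nsm}--\eqref{data} has a unique global classical solution whose perturbation belongs to $C([0,\infty);H^N)$. For all $x\in\R^3$ and $t\ge0$,
\begin{gather}
|\rho_\pm-\bar\rho_\pm|\le C\eps(D+H),\qquad |m_\pm|\le C\eps(M_5+D+H),\qquad |B|\le C\eps M_4,\label{main1}\\
|E|+|\nabla\rho_\pm|+|\nabla m_\pm|\le C\eps(D+\tau^{-1/2}H).\label{main2}
\end{gather}
Moreover, the following combinations are bounded without the Huygens' wave:
\begin{equation}\label{main3}
\begin{gathered}
|e_+\rho_++e_-\rho_-|+|E-\theta\nabla(\rho_++\rho_-)|\le C\eps D,\\
|e_+m_++e_-m_-|\le C\eps(M_5+D).
\end{gathered}
\end{equation}
\end{theorem}

The next theorem identifies the three waves. Define
\begin{gather*}
\mathfrak m=\int(\rho_{+,0}+\rho_{-,0}-\bar\rho)\,dx,\qquad
\mathfrak p=\int(m_{+,0}+m_{-,0}+E_0\times B_0)\,dx,\\
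\mathfrak a_0=\int(A_0+\gamma_+m_{+,0}+\gamma_-m_{-,0})\,dx .
\end{gather*}
Let $\Gamma(\cdot,t)=\mathcal F^{-1}e^{-\kappa|\xi|^4t}$, $h(z,t)=(4\pi\nu_*t)^{-1/2}e^{-z^2/(4\nu_*t)}$, and
\[
\Phi(x,t)=-\frac1{4\pi|x|}\Big(\mathfrak m+\frac{\mathfrak p\cdot x}{c|x|}\Big)(\partial_zh)(|x|-ct,t).
\]

\begin{theorem}\label{T2}
The solution of Theorem \ref{T1} has the following properties.

{\rm(i)} There is $\mathfrak a\in\R^3$ with $|\mathfrak a-\mathfrak a_0|\le C\eps^2$ such that, as $t\to\infty$,
\[
t\,\|B-\cu(\Gamma\mathfrak a)\|_{L^\infty}+t^{5/4}\|m_\pm-\bar\rho_\pm\gamma_\pm\cu\cu(\Gamma\mathfrak a)\|_{L^\infty}\to0 .
\]

{\rm(ii)} For $t\ge1$ and $|x|\ge ct/2$,
\[
|\rho_++\rho_--\bar\rho-\Phi|\le C\eps t^{-5/2},\qquad |E-\theta\nabla\Phi|\le C\eps t^{-3}.
\]

{\rm(iii)} Let $\mathbb P=I-\xi\xi^T/|\xi|^2$. For small $\xi\neq0$ and all $t\geq0$,
\[
\big|\mathbb P\big(\hat m_++\hat m_--e^{-\nu|\xi|^2t}\mathfrak p\big)\big|\le C\eps(|\xi|+\tau^{-5/4}).
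\]
\end{theorem}

\begin{corollary}\label{C}
For $1<r\le\infty$,
\begin{equation}\label{Lr}
\|B\|_{L^r}\le C_r\eps\tau^{-1+\frac3{4r}},\qquad
\sum_\pm\|(\rho_\pm-\bar\rho_\pm,m_\pm)\|_{L^r}\le C_r\eps
\begin{cases}\tau^{-2+\frac5{2r}},&1<r\le2,\\ \tau^{-\frac32+\frac3{2r}},&2\le r\le3,\\ \tau^{-\frac54+\frac3{4r}},&3\le r\le\infty.\end{cases}
\end{equation}
If $\mathfrak a\ne0$ and $\mathfrak p\ne0$, lower bounds with the same powers of $\tau$ hold for large $t$. Also $\|e_+\rho_++e_-\rho_-\|_{L^2}\le C\eps\tau^{-5/4}$.
\end{corollary}

The one-fluid system of \cite{Du} is \eqref{nsm} with a single species $(\rho,m)$, a ratio $e\ne0$, and Gauss's law $\dv E=e(\rho-\bar\rho)$.

\begin{theorem}\label{T3}
For the one-fluid system, under the corresponding assumptions, the solution is global and
\[
|\rho-\bar\rho|+|E|\le C\eps D,\qquad |m|\le C\eps(M_5+D),\qquad |B|\le C\eps M_4 .
\]
Theorem \ref{T2}{\rm(i)} holds with $\kappa=\mu/(e\bar\rho)^2$ and $\gamma=1/(e\bar\rho)$. The $L^2$ norms of $\rho-\bar\rho$, $m$, $E$ and $B$ are $O(\tau^{-5/4})$, $O(\tau^{-3/4})$, $O(\tau^{-3/4})$ and $O(\tau^{-5/8})$, respectively.
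\end{theorem}

\begin{remark}
The magnetic wave appears even when there is initially no field, charge or current. Take $\rho_{\pm,0}=\bar\rho_\pm$, $E_0=A_0=0$ and $u_{\pm,0}=\lambda u_0$, where $u_0\in C_c^\infty$ and $\int u_0\ne0$. Then
\[
\mathfrak a_0=\lambda\,\frac{\mu_-\bar\rho_+-\mu_+\bar\rho_-}{\bar n(\mu_++\mu_-)}\int u_0\,dx .
\]
If the kinematic viscosities $\mu_\pm/\bar\rho_\pm$ differ and $\lambda\ne0$ is small, then $\mathfrak a\ne0$ and $\|m_\pm\|_{L^\infty}\sim t^{-5/4}$. Hence the bound $D+H$, which holds for BNSP \cite{WW1,WW2}, is false for \eqref{nsm}.
\end{remark}

\begin{remark}
No relation between $c_+$ and $c_-$ is assumed. When $(\mathfrak m,\mathfrak p)\neq0$, Theorem \ref{T2}{\rm(ii)} shows that $E$ has a sound front of size $t^{-5/2}$ if and only if $c_+\ne c_-$. The estimates \eqref{main3} do not exclude a front of size $t^{-3}$, which lies below $D$.
\end{remark}

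\begin{remark}
Every smooth, compactly supported, divergence-free $B_0$ has a smooth, compactly supported potential $A_0$. Fields with $|x|^{-3}$ tails and nonzero background magnetic fields are not covered. Theorem \ref{T3} improves all four rates in \eqref{duan}, but for a smaller class of data than $L^1$. The integer $N$ is large and has not been optimized.
\end{remark}

\noindent{\bf Notation.} We write $\jx=(1+|x|^2)^{1/2}$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. The constants in $\ls$ and $\sim$, and the small positive constant $c_0$, do not depend on $x$, $t$ or the solution. We set
\[
(K\circledast S)(t)=\int_0^tK(t-s)*S(s)\,ds,\qquad K_n=(\tau+|x|)^{-1}\ell^{-2-n}.
\]
Note that $\tau^{1/2}K_1\le H$. For $m\in\{2,4\}$ and $n\ge0$, let $\mathcal S_m^n$ be the class of symbols $f(\xi,t)$ that are supported in $|\xi|\le1$, smooth for $\xi\ne0$, and satisfy
\[
|\partial_\xi^\beta f|\le C_\beta|\xi|^{n-|\beta|}e^{-c_0|\xi|^mt}\qquad\text{for all }\beta\text{ and all }t\ge0 .
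\]

Section 2 contains the linearization and the spectral analysis. Section 3 gives the pointwise estimates of Green's function. The theorems are proved in Section 4. The Appendix contains the estimates for Fourier multipliers and for convolutions of waves.

\section{Green's function}

\subsection{Linearization and reformulation}

Let $\eta_\pm=\rho_\pm-\bar\rho_\pm$ and $\omega^2=e_+^2\bar\rho_++e_-^2\bar\rho_-$, with $\omega>0$. By neutrality, the matrix
\[
R=\begin{pmatrix}\sqrt{\bar\rho_+/\bar\rho}&\sqrt{\bar\rho_-/\bar\rho}\\ e_+\sqrt{\bar\rho_+}/\omega&e_-\sqrt{\bar\rho_-}/\omega\end{pmatrix}
\]
is orthogonal. Define the normalized mass, charge, momentum and current by
\[
\binom\varrho q=R\binom{\eta_+/\sqrt{\bar\rho_+}}{\eta_-/\sqrt{\bar\rho_-}},\qquad
\binom pj=R\binom{m_+/\sqrt{\bar\rho_+}}{m_-/\sqrt{\bar\rho_-}} .
\]
Gauss's law gives $q=\omega^{-1}\dv E$, so the independent unknown is $U=(\varrho,p,j,E,B)\in\R^{13}$. Introduce the positive definite $2\times2$ matrices
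\[
a=R\diag(c_\pm^2)R^T,\qquad b=R\diag\Big(\frac{\mu_\pm}{\bar\rho_\pm}\Big)R^T,\qquad d=R\diag\Big(\frac{\mu_\pm+\mu_\pm'}{\bar\rho_\pm}\Big)R^T .
\]
Then \eqref{nsm} becomes
\begin{equation}\label{ref}
\left\{\begin{array}{l}
\partial_t\varrho+\dv p=0,\\[1mm]
\displaystyle\partial_t\binom pj+a\nabla\binom\varrho q-b\Delta\binom pj-(d-b)\nabla\dv\binom pj-\binom0{\omega E}=\binom{\mathcal N_p}{\mathcal N_j},\\[3mm]
\partial_tE-\cu B+\omega j=0,\qquad\partial_tB+\cu E-\nabla\dv B=0 .
\end{array}\right.
\end{equation}
The term $\nabla\dv B$ vanishes on solutions. It is inserted to remove a zero eigenvalue. The sources are $\mathcal N_p=\bar\rho^{-1/2}(\mathcal N_++\mathcal N_-)$ and $\mathcal N_j=\omega^{-1}(e_+\mathcal N_++e_-\mathcal N_-)$, where
\begin{gather*}
\mathcal N_\pm=\dv Q_\pm+\mathcal L_\pm Q_\pm'+e_\pm(\eta_\pm E+m_\pm\times B),\\
Q_\pm=-\frac{m_\pm\otimes m_\pm}{\rho_\pm}-\big(P_\pm(\rho_\pm)-P_\pm(\bar\rho_\pm)-c_\pm^2\eta_\pm\big)I,\qquad
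Q'_\pm=\Big(\frac1{\rho_\pm}-\frac1{\bar\rho_\pm}\Big)m_\pm .
\end{gather*}
We abbreviate \eqref{ref} as $\partial_tU=\mathcal AU+\mathcal N$. The symbol $\mathcal A(\xi)$ is a polynomial of degree two.

Since $\omega^2=\bar n(e_+-e_-)=\bar n^2\bar\rho/(\bar\rho_+\bar\rho_-)$, we have
\begin{equation}\label{const}
a_{11}=c^2,\quad b_{11}=\nu,\quad d_{11}=2\nu_*,\quad\frac{\det b}{\omega^2b_{11}}=\kappa,\quad\frac{a_{12}}\omega\varrho=\theta(\eta_++\eta_-).
\end{equation}
Put $(g_1,g_2)^T=R(\sqrt{\bar\rho_+}\gamma_+,\sqrt{\bar\rho_-}\gamma_-)^T$. The identities $\bar n(\gamma_+-\gamma_-)=1$ and $\mu_+\gamma_++\mu_-\gamma_-=0$, with the orthogonality of $R$, give
\begin{equation}\label{g}
g_2=1/\omega,\qquad b_{11}g_1+b_{12}g_2=0,\qquad g_1p+g_2j=\gamma_+m_++\gamma_-m_- .
\end{equation}

We also need a partly conservative form of \eqref{ref}. By Maxwell's equations, the total Lorentz force is
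\[
\omega(qE+j\times B)=\dv\big(E\otimes E+B\otimes B-\tfrac12(|E|^2+|B|^2)I\big)-\partial_t(E\times B).
\]
Let $\varpi=\bar\rho^{-1/2}E\times B$ and $\tilde U=(\varrho,p+\varpi,j,E,B)$. Then
\begin{equation}\label{cons}
\partial_t\tilde U-\mathcal A\tilde U=\sum_{1\le|\alpha|\le2}\partial^\alpha\mathcal Q_\alpha+(0,0,F,0,0),\qquad
F=\frac1\omega\sum_\pm e_\pm^2(\eta_\pm E+m_\pm\times B).
\end{equation}
The $E$ and $B$ components of $\mathcal Q_\alpha$ vanish. Its other components are constant linear combinations of entries of the \emph{fluid terms} $Q_\pm,Q'_\pm$ and of the \emph{field terms} $E\otimes E$, $B\otimes B$, $E\times B$.

\subsection{Spectral analysis}

Let $\zeta=\xi/|\xi|$ and $\mathbb P_\sigma=\frac12(\mathbb P+\sigma i\zeta\times)$ for $\sigma=\pm1$. These are projections with sum $\mathbb P$, and $i\xi\times$ equals $\sigma|\xi|$ on the range of $\mathbb P_\sigma$.

The longitudinal variables $(\hat\varrho,i\zeta\cdot\hat p,i\zeta\cdot\hat j,i\zeta\cdot\hat E)$ evolve by $A_L(k)$ with $k=|\xi|$. The transverse variables $\mathbb P_\sigma(\hat p,\hat j,\hat E,\hat B)$ evolve by $A_T(k)$ with $k=\sigma|\xi|$. Here
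\begin{gather*}
A_L=\begin{pmatrix}0&-k&0&0\\ a_{11}k&-d_{11}k^2&-d_{12}k^2&a_{12}k^2/\omega\\ a_{12}k&-d_{12}k^2&-d_{22}k^2&\omega+a_{22}k^2/\omega\\0&0&-\omega&0\end{pmatrix},\\[1mm]
A_T=\begin{pmatrix}-b_{11}k^2&-b_{12}k^2&0&0\\-b_{12}k^2&-b_{22}k^2&\omega&0\\0&-\omega&0&k\\0&0&-k&0\end{pmatrix}.
\end{gather*}
The remaining variable $\zeta\cdot\hat B$ has eigenvalue $-|\xi|^2$.

\medskip\noindent{\bf\emph{Low frequency part.}}

\begin{lemma}\label{L:low}
Near $k=0$, the eigenvalues $\lambda_1,\dots,\lambda_4$ of $A_L$, the eigenvalues $\lambda_5,\dots,\lambda_8$ of $A_T$, and their rank one projections $\Pi_i$ are analytic in $k$. For real $k$,
\begin{align*}
&\lambda_{1,2}=\pm ick-\nu_*k^2+O(k^3),\qquad\lambda_7=-\nu k^2+O(k^3),\qquad\lambda_8=-\kappa k^4+O(k^5),\\
&\lambda_{3,4}=\pm i\omega+O(k^2),\qquad\operatorname{Re}\lambda_{3,4}=-\tfrac12d_{22}k^2+O(k^3),\\
&\lambda_{5,6}=\pm i\omega+O(k^2),\qquad\operatorname{Re}\lambda_{5,6}=-\tfrac12b_{22}k^2+O(k^3).
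\end{align*}
Moreover:

{\rm(a)} $\Pi_{1,2}(0)=\frac12\left(\begin{smallmatrix}1&\pm i/c\\ \mp ic&1\end{smallmatrix}\right)\oplus0$. The range of $\Pi_{1,2}(k)$ is spanned by a vector of the form $\big(1,O(1),O(k^2),-a_{12}k/\omega+O(k^2)\big)$.

{\rm(b)} $\Pi_3(0),\dots,\Pi_6(0)$ vanish outside the $(j,E)$ block, and $\Pi_7(0)$ is the coordinate projection on $p$.

{\rm(c)} $\Pi_8=(1+O(k))\,v(\Sigma v)^T$, where $\Sigma=\diag(1,1,-1,1)$ and
\[
v=\big(g_1k+O(k^3),\ g_2k+O(k^3),\ O(k^3),\ 1\big)^T.
\]
\end{lemma}

\begin{proof}
Call $(j,E)$ the fast coordinates and the other two the slow ones. Denote the corresponding blocks of either matrix by $A_{ss},A_{sf},A_{fs},A_{ff}$. The first three are $O(k)$, and $A_{ff}=\left(\begin{smallmatrix}0&\omega\\-\omega&0\end{smallmatrix}\right)+O(k^2)$. By analytic perturbation theory \cite[Chapter II]{Kato}, an analytic change of basis $I+O(k)$ makes the matrix block diagonal. The slow invariant subspace is the graph of $-A_{ff}(0)^{-1}A_{fs}+O(k^2)$. Hence the slow block is
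\[
A_{ss}-A_{sf}A_{ff}(0)^{-1}A_{fs}+O(k^3),
\]
and the fast block is $A_{ff}+O(k^2)$.

For $A_L$ we have $A_{sf}=O(k^2)$, so the slow block is $k\left(\begin{smallmatrix}0&-1\\c^2&-d_{11}k\end{smallmatrix}\right)+O(k^3)$. For $A_T$, the terms of order $k$ in $A_{sf}$ and $A_{fs}$ only link $E$ with $B$, and the $(E,E)$ entry of $A_{ff}(0)^{-1}$ is zero. So the slow block is $k^2\diag(-b_{11},0)+O(k^3)$.

After division by $k$ and by $k^2$ respectively, the slow blocks have simple eigenvalues at $k=0$. So do the fast blocks. This proves analyticity, the expansions of $\lambda_{1,2}$ and $\lambda_7$, the formula for $\Pi_{1,2}(0)$, and (b). The fast eigenvalues are complex conjugates, so the trace gives their real parts. Since $\det A_T=k^6\det b$ and $\lambda_5\lambda_6\lambda_7=-\omega^2b_{11}k^2+O(k^3)$, the expansion of $\lambda_8$ follows from \eqref{const}.

Normalize an eigenvector for $\lambda_{1,2}$ by $\varrho=1$. Its fast components are $O(k)$. The fourth row of $A_L$ gives $\omega j=-\lambda_{1,2}E=O(k^2)$, and the third row then gives $\omega E=-a_{12}k+O(k^2)$. This proves (a).

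Normalize the eigenvector for $\lambda_8$ by $B=1$. Then
\[
E=-\lambda_8/k,\qquad\omega j=k-\lambda_8E,\qquad(\lambda_8+b_{11}k^2)p=-b_{12}k^2j .
\]
With \eqref{g} this gives $v$. Since $A_T^T=\Sigma A_T\Sigma$, the left eigenvector is $\Sigma v$, and (c) follows.
\end{proof}

Fix a small $\delta>0$ and a smooth radial cutoff $\chi$ with $\chi=1$ on $|\xi|\le\delta$ and $\chi=0$ on $|\xi|\ge2\delta$. We write $f^l=\mathcal F^{-1}(\chi\hat f)$ and $f^h=f-f^l$.

\medskip\noindent{\bf\emph{High frequency part.}}

\begin{lemma}\label{L:high}
For $|\xi|\ge\delta$, every eigenvalue of $\mathcal A(\xi)$ satisfies $\operatorname{Re}\lambda\le-c_0\langle\xi\rangle^{-4}$.
\end{lemma}

\begin{proof}
Take an eigenvector of $A_L$ or $A_T$, and put $w=|p|+|j|$. The energy identity for \eqref{ref} gives
\[
\operatorname{Re}\lambda\cdot\big(|a^{1/2}(\varrho,q)^T|^2+|p|^2+|j|^2+|E|^2+|B|^2\big)\le-c_0k^2w^2 .
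\]
Also $|\lambda|\ls k^2$. For $A_T$, the second row gives $|E|\ls k^2w$, and the third row then gives $|B|\ls|k|^3w$. For $A_L$ we have $q=kE/\omega$, and the two middle rows give
\[
\big(ka+\diag(0,\omega^2/k)\big)(\varrho,q)^T=O(k^2w).
\]
Hence $|(\varrho,q)|\ls kw$ and $|E|\ls w$. In both cases the energy is $O(k^6w^2)$, which proves the claim.
\end{proof}

\section{Pointwise space-time behavior of Green's function}

\subsection{Representation of $\hat G^l$ and cancellations}

At low frequency we use the vector potential as an input. For $V=(\varrho,p,j,E,A)$, define $G^l$ by
\[
G^l(t)*V=\big(e^{t\mathcal A}(\varrho,p,j,E,\cu A)\big)^l .
\]
We denote by $G^l_X$ the row that produces the output $X$. Besides the components of $U$, we allow as outputs their derivatives, $q=\omega^{-1}\dv E$, and $E^*=E-\omega^{-1}a_{12}\nabla\varrho$.

Split $G^l=G_s+G_d+G_m$. The sound part $G_s$ comes from $\lambda_1,\lambda_2$, the diffusive part $G_d$ from $\lambda_3,\dots,\lambda_7$, and the magnetic part $G_m$ from $\lambda_8$. We say that an entry of $G^l$ has
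\begin{itemize}
\item \emph{sound order} $n$ if $\hat G_s=e^{ic|\xi|t}f_1+e^{-ic|\xi|t}f_2$ with $f_1,f_2\in\mathcal S_2^n$;
\item \emph{diffusive order} $n$ if $\hat G_d\in\mathcal S^n_2$;
\item \emph{magnetic order} $n$ if $\hat G_m\in\mathcal S_4^n$.
\end{itemize}
Each $x$-derivative raises all three orders by one.

\begin{lemma}\label{L:orders}
The rows of $G^l$ have at least the following orders, where a dash means that the part vanishes:
\[
\begin{array}{l|ccccccc}
&\varrho&p&j&E&E^*&q&B\\ \hline
\text{sound}&0&0&2&1&2&2&-\\
\text{diffusive}&0&0&0&0&0&1&1\\
\text{magnetic}&-&2&2&4&4&-&1
\end{array}
\]
In the column of $j$, every sound order is higher by one. Furthermore, $G_s-G_0$ has sound order $1$, where $G_0$ vanishes outside the $(\varrho,p)$ block and in that block
\begin{equation}\label{G0}
\hat G_0=\hat\psi\begin{pmatrix}\cos(c|\xi|t)&-\frac{\sin(c|\xi|t)}{c|\xi|}i\xi^T\\[1mm] -c^2\frac{\sin(c|\xi|t)}{c|\xi|}i\xi&\cos(c|\xi|t)\zeta\zeta^T\end{pmatrix},\qquad\hat\psi=\chi e^{-\nu_*|\xi|^2t}.
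\end{equation}
Finally, put $Y=A+g_1p+g_2j$. The $B$, $p$ and $j$ components of $\hat G_m\hat V$ are
\begin{equation}\label{Gm}
\chi e^{-\kappa|\xi|^4t}\,i\xi\times\hat Y,\qquad g_1\chi e^{-\kappa|\xi|^4t}(i\xi\times)^2\hat Y,\qquad g_2\chi e^{-\kappa|\xi|^4t}(i\xi\times)^2\hat Y,
\end{equation}
up to multipliers in $\mathcal S_4^2$, $\mathcal S_4^3$ and $\mathcal S_4^3$, respectively.
\end{lemma}

\begin{proof}
Suppose that $\lambda(k)=O(k^m)$ is analytic and $\operatorname{Re}\lambda\le-c_0k^m$. The chain rule shows that $\chi e^{t\lambda(\sigma|\xi|)}\in\mathcal S^0_m$. If $\lambda=-\lambda_0k^m+O(k^{m+1})$, the same computation gives $\chi(e^{t\lambda}-e^{-\lambda_0|\xi|^mt})\in\mathcal S_m^1$. Multiplication by $e^{\pm i\omega t}$, or by a smooth function of $\zeta$, preserves these classes. Multiplication by an analytic function that is $O(k^n)$ raises the order by $n$.

It remains to read off the orders of vanishing from Lemma \ref{L:low}. Part (a) gives \eqref{G0}, the sound orders, and the gain in the column of $j$. For $E^*$, note that its longitudinal component is $i\zeta\cdot\hat E+a_{12}k\hat\varrho/\omega$, so the terms of order $k$ cancel. Part (b) gives the diffusive order of $B$. The column of $A$ is $k$ times the column of $B$, so by (c) every column of the magnetic part gains at least one power of $k$. This gives the magnetic orders. Formula \eqref{Gm} follows from (c) and $\sum_\sigma(\sigma|\xi|)^n\mathbb P_\sigma=(i\xi\times)^n$ for $n=1,2$.
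\end{proof}

\subsection{Space-time behavior of $G^l$}

Let $G^\flat$ denote any of the following kernels: $\partial^\alpha G^l$ with $|\alpha|\ge1$, or the column of $j$ in $G^l$. These are the kernels that act on the right side of \eqref{cons}.

\begin{proposition}\label{P:low}
Up to constants, the rows of $G^l$ and $G^\flat$ are bounded as follows:
\[
\begin{array}{l|l|l}
X&|G^l_X|&|G_X^\flat|\\ \hline
\varrho&D+\tau^{1/2}K_1&D+K_1\\
p&M_5+D+\tau^{1/2}K_1&M_5+D+K_1\\
j&M_5+D&M_5+D\\
E,\ \nabla\varrho,\ \nabla q,\ \nabla p,\ \nabla j&D+K_1&D\\
q,\ E^*&D&D\\
B&M_4&M_4
\end{array}
\]
\end{proposition}

\begin{proof}
By Lemma \ref{L:symb}, parts of sound, diffusive and magnetic order $n$ are bounded by $K_n$, $(\tau^{1/2}+|x|)^{-3-n}$ and $M_{3+n}$, respectively. Also
\[
K_2+M_6\ls D,\qquad(\tau^{1/2}+|x|)^{-4}\le\min(D,M_4).
\]
So the table follows from Lemma \ref{L:orders}, once we prove
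\begin{equation}\label{G0b}
|G_0|\ls D+\tau^{1/2}K_1 .
\end{equation}

For $t\le1$ the symbol \eqref{G0} obeys the bounds of $\mathcal S_2^0$, and \eqref{G0b} follows. Let $t\ge1$. Since $\hat\psi$ is smooth, $\|\partial_\xi^\beta(\xi^\alpha\hat\psi)\|_{L^1}\ls\tau^{(|\beta|-|\alpha|-3)/2}$. Therefore
\[
|\partial^\alpha\psi|\ls\tau^{1/2}(\tau^{1/2}+|x|)^{-4-|\alpha|}.
\]
By Kirchhoff's formulas \eqref{kir} and the estimate \eqref{mean}, the three entries without $\zeta\zeta^T$ are bounded by
\[
\mathcal M|\psi|+t\mathcal M|\nabla\psi|\ls\tau^{1/2}K_1 .
\]
For the last entry we use
\[
\frac{\cos(c|\xi|t)}{|\xi|^2}=\frac1{|\xi|^2}-c^2\int_0^t\frac{\sin(c|\xi|s)}{c|\xi|}\,ds .
\]
By \eqref{kir}, this multiplier has kernel $\mathbf 1_{|y|>ct}/(4\pi|y|)$. The entry is therefore
\[
-\int_{|y|>ct}\frac{\nabla^2\psi(x-y)}{4\pi|y|}\,dy.
\]
Integrate by parts twice. The boundary terms are again bounded by $\mathcal M|\psi|+t\mathcal M|\nabla\psi|$. The volume term is bounded by $\int_{|y|>ct}|y|^{-3}|\psi(x-y)|\,dy$, which is $O(\tau^{-3})$. Splitting at $|y|=|x|/2$ shows that it is also
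\[
O\big(|x|^{-3}+\tau^{1/2}|x|^{-4}\log_+(|x|/ct)\big)=O(|x|^{-3}).
\]
Hence it is $O(D)$.
\end{proof}

\subsection{Space-time behavior of $G^h$}

Let $G^h=\mathcal F^{-1}\big((1-\chi)e^{t\mathcal A(\xi)}\big)$.

\begin{proposition}\label{P:high}
There is an absolute integer $n_0$ such that $G^h=(1-\Delta)^{n_0}\mathcal K$, where $|\partial^\alpha\mathcal K|\ls\tau^{-5}\jx^{-5}$ for $|\alpha|\le2$.
\end{proposition}

\begin{proof}
Put $\mathcal A(\xi)$ in triangular form by a unitary matrix, and expand the exponential in the nilpotent part. The expansion terminates after $13$ terms, so Lemma \ref{L:high} gives
\[
|e^{t\mathcal A(\xi)}|\ls(\tau\langle\xi\rangle^2)^{12}e^{-c_0t\langle\xi\rangle^{-4}},\qquad|\xi|\ge\delta .
\]
Iterating the identity $\partial_\xi e^{t\mathcal A}=\int_0^te^{(t-s)\mathcal A}(\partial_\xi\mathcal A)e^{s\mathcal A}ds$, we obtain the same bound for $\partial_\xi^\beta e^{t\mathcal A}$, with $12$ replaced by $12+13|\beta|$.

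For every $L\ge0$ we have $\tau^Le^{-c_0t\langle\xi\rangle^{-4}}\ls\langle\xi\rangle^{4L}$. Thus, for an absolute $n_0$ and all $|\alpha|\le2$, $|\beta|\le5$,
\[
\big\|\partial_\xi^\beta\big(\xi^\alpha\langle\xi\rangle^{-2n_0}(1-\chi)e^{t\mathcal A}\big)\big\|_{L^1}\ls\tau^{-5}.
\]
This proves the claim.
\end{proof}

\section{Pointwise estimates for the nonlinear problem}

\subsection{Proof of Theorem \ref{T1}}

Take $N=18n_0+12$. In the variables $(\eta_\pm,u_\pm,E,B)$, the system \eqref{nsm} is symmetric hyperbolic-parabolic. By the local theory \cite{Kaw}, there is a unique solution in $C([0,T];H^N)$ with $u_\pm\in L^2(0,T;H^{N+1})$. It can be continued as long as its $H^N$ norm stays bounded and the densities stay away from zero. The two constraints propagate.

Our ansatz is measured by
\begin{multline*}
\Lambda(T)=\sup_{t\le T}\sum_\pm\bigg\{\|(\eta_\pm,m_\pm,E,B)\|_{H^N}\\
+\Big\|\frac{|\eta_\pm|}{D+H}+\frac{|m_\pm|}{M_5+D+H}+\frac{|E|+|\nabla\eta_\pm|+|\nabla m_\pm|}{D+K_1}+\frac{|B|}{M_4}\Big\|_{L^\infty}\bigg\}.
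\end{multline*}
We first check that $\Lambda$ is finite and continuous. On $[0,T]$, regard the system as a linear one with coefficients bounded in $W^{5,\infty}$. Perform the $H^4$ energy estimate with the weight $\phi=\min(\jx,L)^5$. Since $|\nabla\phi|\le5\phi$, Gronwall's inequality gives a bound independent of $L$. Hence the perturbation and its gradient are bounded by $C_T\jx^{-5}$. They are also continuous in $t$ with values in $L^\infty$, while all denominators above are at least $c_T\jx^{-4}$. This proves the assertion.

Clearly $\Lambda(0)\ls\eps$. We shall show that
\begin{equation}\label{boot}
\Lambda\ls\eps+\Lambda^2
\end{equation}
whenever $\Lambda=\Lambda(T)$ is below a fixed small constant.

Let $V_0=(\varrho_0,p_0+\varpi_0,j_0,E_0,A_0)$. Apply Duhamel's principle to \eqref{cons} at low frequency and to \eqref{ref} at high frequency:
\begin{align}
U^l&=G^l*V_0+\sum_{1\le|\alpha|\le2}\partial^\alpha G^l\circledast\mathcal Q_\alpha+G^l\circledast(0,0,F,0,0)-(0,\varpi^l,0,0,0),\label{duhl}\\
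U^h&=G^h*U_0+G^h\circledast\mathcal N .\label{duhh}
\end{align}
Put $Z=\min(\tau^{-3/2},\jx^{-4})$, so that $Z\ls\min(D,M_4)$. Terms of size $Z$ are admissible in every estimate of the theorem.

\medskip\noindent{\bf Initial propagation.}
By \eqref{small}, $|V_0|+|(1-\Delta)^{n_0}U_0|\ls\eps\jx^{-5}$. By Lemma \ref{L:init}, each row of $G^l*V_0$ is bounded by $C\eps$ times the entry $|G_X^l|$ of the table in Proposition \ref{P:low}. By Proposition \ref{P:high}, $G^h*U_0$ and its derivatives of order at most two are $O(\eps\tau^{-5}\jx^{-5})$.

\medskip\noindent{\bf Nonlinear coupling.}
Introduce
\begin{equation}\label{SS}
S=M_8+D^2+H^2,\qquad S'=(M_4+D+H)(M_4+D+K_1)\ls S .
\end{equation}
The definition of $\Lambda$ gives
\begin{equation}\label{src}
\begin{gathered}
|Q_\pm|+|Q'_\pm|\ls\Lambda^2S,\\
|\nabla Q_\pm|+|\nabla Q'_\pm|+|\eta_\pm E|+|m_\pm\times B|+|E|^2+|B|^2\ls\Lambda^2S' .
\end{gathered}
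\end{equation}
The second line contains no $H^2$, because the fronts of $E$, $\nabla\eta_\pm$ and $\nabla m_\pm$ have size $K_1$.

\medskip{\bf Step 1. Low frequencies.}
The two time integrals in \eqref{duhl} consist of kernels $G^\flat$ acting on sources of size $\Lambda^2S$. By Proposition \ref{P:low} and Lemma \ref{L:conv}(i), (iii), (iv), they contribute at most $C\Lambda^2$ times
\[
\begin{array}{ll}
D+H&\text{to }\varrho,\\
M_5+D+H&\text{to }p,\\
M_5+D&\text{to }j,\\
D&\text{to }E,\ E^*,\ q,\ \nabla\varrho,\ \nabla q,\ \nabla p,\ \nabla j .
\end{array}
\]
For $B$ we leave one derivative on each fluid term in $\mathcal Q_\alpha$. All sources are then $O(\Lambda^2S')$, and the kernels are still $O(M_4)$. By Lemma \ref{L:conv}(ii), the contribution to $B$ is $O(\Lambda^2M_4)$.

Finally, $\varpi^l$ and $\nabla\varpi^l$ are convolutions of $\varpi$ with Schwartz functions. By \eqref{src} and \eqref{Sb}, they are $O(\Lambda^2Z)$.

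\medskip{\bf Step 2. High frequencies.}
Let $f$ be one of $\nabla Q_\pm$, $\nabla Q'_\pm$, $\eta_\pm E$, $m_\pm\times B$. Then $\mathcal N$ is a linear combination of such $f$ and their first derivatives. We have $|f|\ls\Lambda^2S'$ and
\[
\|f\|_{W^{N-3,\infty}}\ls\|f\|_{H^{N-1}}\ls\Lambda^2 .
\]
Note that $N-3=9(2n_0+1)$, and that $S'$ changes by a bounded factor on balls of radius one. The Gagliardo-Nirenberg inequality on the unit ball around $x$ gives, for $|\alpha|\le2n_0+1$,
\[
|\partial^\alpha f(x)|\ls\Big(\sup_{|y-x|\le1}|f(y)|\Big)^{8/9}\|f\|_{W^{N-3,\infty}}^{1/9}.
\]
By \eqref{Sb}, it follows that
\begin{equation}\label{interp}
|(1-\Delta)^{n_0}\mathcal N|\ls\Lambda^2(S')^{8/9}\ls\Lambda^2Z .
\end{equation}
Also $(\tau^{-5}\jx^{-5})\circledast Z\ls Z$, as one sees by treating the two bounds in $Z$ separately. By Proposition \ref{P:high}, $G^h\circledast\mathcal N$ and its derivatives of order at most two are $O(\Lambda^2Z)$.

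\medskip{\bf Step 3. The energy.}
Let
\begin{gather*}
\mathcal E=\sum_\pm\Big(\frac{c_\pm^2}{\bar\rho_\pm}\|\eta_\pm\|^2_{H^N}+\bar\rho_\pm\|u_\pm\|_{H^N}^2\Big)+\|(E,B)\|^2_{H^N},\\
\mathcal D=\sum_\pm\|\nabla u_\pm\|_{H^N}^2,\qquad y=\sum_\pm\|(\eta_\pm,u_\pm)\|_{W^{1,\infty}} .
\end{gather*}
In $d\mathcal E/dt$ the linear terms cancel, except for the viscous ones, which are at most $-c_0\mathcal D$. Omitting the species index, the nonlinear terms in the equations for $\eta$, $u$ and $E$ are
\begin{gather*}
f_1=-u\cdot\nabla\eta-\eta\dv u,\qquad f_3=-\sum e\eta u,\\
f_2=-u\cdot\nabla u-\Big(\frac{P'(\rho)}\rho-\frac{P'(\bar\rho)}{\bar\rho}\Big)\nabla\eta+\Big(\frac1\rho-\frac1{\bar\rho}\Big)\mathcal Lu+e\,u\times B .
\end{gather*}
The standard commutator and product estimates give
\begin{gather*}
|\langle f_1,\eta\rangle_{H^N}|+|\langle f_3,E\rangle_{H^N}|\ls y\mathcal E+y\mathcal E^{1/2}\mathcal D^{1/2},\\
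\|f_2\|_{H^{N-1}}\ls(y+\|B\|_{L^\infty})\mathcal E^{1/2}+\mathcal E^{1/2}\mathcal D^{1/2}.
\end{gather*}
For $1\le|\alpha|\le N$, one integration by parts gives $|\langle\partial^\alpha f_2,\partial^\alpha u\rangle|\le\|f_2\|_{H^{N-1}}\mathcal D^{1/2}$. For $\alpha=0$ we have $|\langle f_2,u\rangle|\ls y\mathcal E$, because $u\times B$ is orthogonal to $u$. Since $\mathcal E^{1/2}\ls\Lambda$ is small, we conclude that
\[
\frac{d\mathcal E}{dt}\ls\big(y+y^2+\|B\|_{L^\infty}^2\big)\mathcal E\ls\Lambda\tau^{-5/4}\mathcal E .
\]
Hence $\mathcal E(t)\ls\eps^2$.

\medskip
The $\eta_\pm$ are linear combinations of $\varrho$ and $q$, and the $m_\pm$ are linear combinations of $p$ and $j$. Since $\tau^{1/2}K_1\le H$, the initial propagation and Steps 1--3 prove \eqref{boot}. For small $\eps$, continuity shows that the solution is global and $\Lambda\ls\eps$. This gives \eqref{main1} and \eqref{main2}. The bounds obtained for $q$, $E^*$ and $j$ are \eqref{main3}, by \eqref{const}. \qed

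\subsection{Proof of Theorem \ref{T2}}

We use \eqref{duhl} and \eqref{duhh} again, now with $\Lambda\ls\eps$.

(i) Let $Y_0=A_0+g_1(p_0+\varpi_0)+g_2j_0$ and
\[
W(t)=\Gamma^l(t)*Y_0+g_2(\Gamma^l\circledast F)(t).
\]
Remove the terms \eqref{Gm} from the kernels acting on $V_0$ and $F$. By Lemma \ref{L:orders}, the remaining kernels in the row of $B$ are $O(M_5+D)$. In the rows of $p$ and $j$, the remaining magnetic parts have order at least $3$. Lemmas \ref{L:init} and \ref{L:conv} therefore give
\[
|B-\cu W|\ls\eps\tau^{-5/4},\qquad|p-g_1\cu\cu W|+|j-g_2\cu\cu W|\ls\eps\tau^{-3/2}.
\]
By \eqref{src} and \eqref{Sa}, $F$ is integrable over $\R^3\times(0,\infty)$, with norm $O(\eps^2)$. Put
\[
\mathfrak a=\int Y_0\,dx+g_2\int_0^\infty\!\!\int F\,dx\,ds .
\]
By \eqref{g}, $|\mathfrak a-\mathfrak a_0|\ls\eps^2$.

Let $n\in\{1,2\}$. We have $\|\nabla^n\Gamma^l\|_{L^1}\ls\tau^{-n/4}$ and $\|F\|_{L^\infty}\ls\tau^{-2}$. So the times $s\ge t/2$ contribute $O(\tau^{-1-n/4})$ to $\nabla^nW$. For $s\le t/2$ and $t\geq1$, the quantity
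\[
t^{(3+n)/4}\|\nabla^n\Gamma^l(\cdot-y,t-s)-\nabla^n\Gamma(\cdot,t)\|_{L^\infty}
\]
is bounded. By scaling, it tends to zero as $t\to\infty$ for fixed $(y,s)$. Dominated convergence gives $t^{(3+n)/4}\|\nabla^n(W-\Gamma\mathfrak a)\|_{L^\infty}\to0$. Finally, $(p,j)=(g_1,g_2)$ corresponds to $m_\pm=\bar\rho_\pm\gamma_\pm$. This proves (i).

(ii) For $t\ge1$ and $|x|\ge ct/2$ we have $D\ls t^{-3}$, and $K_1+K_1\circledast S\ls t^{-5/2}$ by Lemma \ref{L:conv}(iv). Since $G_s-G_0$ has sound order $1$, it follows that, for $n=0,1$,
\[
\nabla^n\varrho=\nabla^n(G_0*V_0)_\varrho+O(\eps t^{-(5+n)/2}).
\]
We have $\|\nabla^{n+1}G_0\|_{L^\infty}\ls\|K_{n+1}\|_{L^\infty}\ls t^{-(5+n)/2}$ and $\int|y||V_0|\,dy\ls\eps$. So we may replace $V_0$ by $\int V_0\,dx$ times a Dirac mass. Removing $\chi$ causes an exponentially small error.

The radial solution formula for the wave equation gives
\[
\Psi(x,t',t):=\mathcal F^{-1}\Big(\frac{\sin(c|\xi|t')}{c|\xi|}e^{-\nu_*|\xi|^2t}\Big)=\frac{h(|x|-ct',t)-h(|x|+ct',t)}{4\pi c|x|}.
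\]
By \eqref{G0}, the leading part of $\eta_++\eta_-=\sqrt{\bar\rho}\,\varrho$ is $(\mathfrak m\,\partial_{t'}\Psi-\mathfrak p\cdot\nabla\Psi)|_{t'=t}$. In our region this differs from $\Phi$ by $O(\eps t^{-5/2})$, and its gradient differs from $\nabla\Phi$ by $O(\eps t^{-3})$. The first estimate follows, and the second follows with the help of \eqref{main3}.

(iii) By Lemma \ref{L:low}, the row of $p$ in $e^{tA_T(k)}$ equals $(e^{-\nu k^2t},0,0,0)+O(k)$, uniformly in $t$. The $p$ component of the source in \eqref{cons} is a derivative. So the time integrals in \eqref{duhl} contribute $O(\eps^2|\xi|\int_0^\infty\|S\|_{L^1}ds)=O(\eps^2|\xi|)$ to $\mathbb P\hat p$. It remains to note that $\hat V_0(\xi)=\hat V_0(0)+O(\eps|\xi|)$ and $|\hat\varpi|\ls\eps^2\tau^{-5/4}$. \qed

\subsection{Decay rates and the one-fluid system}

\begin{proof}[Proof of Corollary \ref{C}]
The upper bounds follow from \eqref{main1} and
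\[
\|H\|_{L^r}\ls\tau^{-2+\frac5{2r}},\qquad\|D\|_{L^r}\ls\tau^{-\frac32+\frac3{2r}},\qquad\|M_n\|_{L^r}\ls\tau^{-\frac n4+\frac3{4r}}\quad(n=4,5).
\]

We turn to the lower bounds. The profiles in Theorem \ref{T2}(i) are self-similar, real analytic and nonzero. Integrating over $|x|\le t^{1/4}$ gives the lower bound for $B$, and for the momenta when $r\ge3$. Integrating Theorem \ref{T2}(ii) over $\big||x|-ct\big|\le\sqrt t$ settles the range $r\le2$. For $2\le r\le3$, let $\hat\phi_t=\varphi(\sqrt t\,\xi)\mathbb P\mathfrak p$, where $\varphi\ge0$ is a nonzero smooth radial function supported in an annulus. Theorem \ref{T2}(iii) gives $\int(m_++m_-)\cdot\phi_t\,dx\ge c_1t^{-3/2}$ for large $t$, with some $c_1>0$. Since $\|\phi_t\|_{L^{r'}}=O(t^{-3/(2r)})$, H\"older's inequality finishes this case.

For the charge, Lemma \ref{L:orders} gives $|\hat G^l_q|\ls|\xi|e^{-c_0|\xi|^2t}$. Hence
\[
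\|q^l\|_{L^2}\ls\eps\tau^{-5/4}+\eps^2\int_0^t(1+t-s)^{-5/4}(1+s)^{-5/4}ds\ls\eps\tau^{-5/4}.
\]
The same bound holds for $q^h$, by Proposition \ref{P:high}, \eqref{interp} and
\[
\|S^{8/9}\|_{L^2}^2\le\|S\|_{L^\infty}^{7/9}\|S\|_{L^1}\ls\tau^{-5/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\omega=|e|\sqrt{\bar\rho}$, $q=e(\rho-\bar\rho)/\omega$ and $j=em/\omega$. The system becomes \eqref{ref} with $\varrho$ and $p$ deleted, and with $a_{22}=P'(\bar\rho)$, $b_{22}=\mu/\bar\rho$, $d_{22}=(\mu+\mu')/\bar\rho$. It already has the form \eqref{cons}, with no field terms and no correction $\varpi$.

The matrices $A_L$ and $A_T$ are replaced by their lower right blocks of sizes $2$ and $3$. The modes $\lambda_1,\lambda_2,\lambda_7$ disappear. Now $\det A_T=-b_{22}k^4$, so $\lambda_8=-b_{22}k^4/\omega^2+O(k^5)$. The rest of Lemmas \ref{L:low} and \ref{L:high} is unchanged, with $g_1$ deleted. Thus Proposition \ref{P:low} holds for the rows $j,E,q,B,\nabla j,\nabla q$ with $K_1$ deleted. The proofs of Theorem \ref{T1}, of Theorem \ref{T2}(i) and of the $L^2$ bound for $q$ then apply as written, with $H$ and $K_1$ deleted from $\Lambda$. The other three $L^2$ bounds follow from the pointwise ones.
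\end{proof}

\section{Appendix}

We first list elementary properties of the waves. Clearly
\[
D\sim\min(\tau^{-3/2},\jx^{-3}),\qquad M_n\sim\min(\tau^{-n/4},\jx^{-n}),
\]
so for these waves the decay in time and the decay in space can be proved separately. Next,
\begin{equation}\label{ell}
\ell\ls\tau+|x|\ls\ell^2,\qquad\text{and either }\ell\gtrsim\tau+|x|\text{ or }|x|\sim t\sim\tau .
\end{equation}
In particular $\ell\gtrsim(\tau+|x|)^{1/2}+\big||x|-ct\big|$. Hence $\int_0^\infty\ell^{-n}dt\ls\jx^{(1-n)/2}$ for $n>1$, and
\begin{equation}\label{K}
\begin{gathered}
H\ls(\tau+|x|)^{-2},\qquad K_1\ls(\tau+|x|)^{-5/2},\qquad K_2\ls(\tau+|x|)^{-3},\\
\|K_1\|_{L^1}\ls1,\qquad\int_0^\infty K_1\,dt\ls\jx^{-2}.
\end{gathered}
\end{equation}
The same inequality shows that the time integrals of $H$, $H^2$ and $HK_1$ are $O(\jx^{-3/2})$, $O(\jx^{-7/2})$ and $O(\jx^{-4})$. Those of $M_8$ and $D^2$ are $O(\jx^{-4})$. Since $S'\ls M_8+D^2+(M_4+D)H+HK_1$, the sources \eqref{SS} satisfy
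\begin{gather}
\|S\|_{L^1}\ls\tau^{-5/4},\qquad\|S\|_{L^\infty}\ls\tau^{-2},\qquad\int_0^\infty S\,dt\ls\jx^{-7/2},\label{Sa}\\
S'\ls\min(\tau^{-2},\jx^{-9/2}),\qquad\int_0^\infty S'\,dt\ls\jx^{-4}.\label{Sb}
\end{gather}
We also use two standard inequalities:
\begin{gather}
\jx^{-n}*\jx^{-n'}\ls\jx^{-n}\qquad(0\le n\le n',\ n'>3),\label{std1}\\
\int|x-y|^{-i}(\lambda+|y|)^{-n}dy\ls\lambda^{3-n}(\lambda+|x|)^{-i}\qquad(i=1,2,\ n>3,\ \lambda>0).\label{std2}
\end{gather}

The first lemma converts symbol bounds into wave bounds. The use of Kirchhoff's formulas follows \cite{HZ2,LW}. Together with $K_2\ls D$, the case $n=2$ is the cancellation principle of \cite{WW2} in the form we need.

\begin{lemma}\label{L:symb}
If $f\in\mathcal S_m^n$, then $|\mathcal F^{-1}f|\ls(\tau^{1/m}+|x|)^{-3-n}$. If $f\in\mathcal S^n_2$, then $|\mathcal F^{-1}(e^{\pm ic|\xi|t}f)|\ls K_n$.
\end{lemma}

\begin{proof}
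We have $\|f\|_{L^1}\ls\tau^{-(3+n)/m}$. The dyadic piece of $f$ at $|\xi|\sim\lambda$ has a kernel bounded by $\lambda^{3+n}(1+\lambda|x|)^{-4-n}$, and the sum over dyadic $\lambda$ is $O(|x|^{-3-n})$. This proves the first claim.

Let $\mathcal Mw(x)$ be the mean of $w$ over the sphere of radius $ct$ centered at $x$. Kirchhoff's formulas give
\begin{equation}\label{kir}
\mathcal F^{-1}\Big(\frac{\sin(c|\xi|t)}{c|\xi|}\hat w\Big)=t\mathcal Mw,\qquad
\big|\mathcal F^{-1}(\cos(c|\xi|t)\hat w)\big|\le\mathcal M|w|+ct\mathcal M|\nabla w| .
\end{equation}
For $n'>2$ we have
\begin{equation}\label{mean}
\mathcal M\big[(\tau^{1/2}+|\cdot|)^{-n'}\big]=\frac1{2ct|x|}\int_{||x|-ct|}^{|x|+ct}\frac{z\,dz}{(\tau^{1/2}+z)^{n'}}\ls(\tau+|x|)^{-2}\ell^{2-n'} .
\end{equation}
Indeed, the mean is at most $\ell^{-n'}$, and it is also $O(\ell^{2-n'}/(t|x|))$. One of these bounds suffices in each case of \eqref{ell}. Now write
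\[
e^{\pm ic|\xi|t}f=\cos(c|\xi|t)f\pm ic\,\frac{\sin(c|\xi|t)}{c|\xi|}\,|\xi|f .
\]
Apply the first claim to $f$, $\xi f$ and $|\xi|f$. By \eqref{kir} and \eqref{mean}, the kernel is bounded by $(\tau+|x|)^{-2}(\ell^{-1-n}+t\ell^{-2-n})\ls K_n$.
\end{proof}

The last two lemmas treat the initial propagation and the nonlinear coupling.

\begin{lemma}\label{L:init}
For $K\in\{D,M_4,M_5,K_1\}$ we have $K*\jx^{-5}\ls K$.
\end{lemma}

\begin{proof}
For the first three waves, the decay in time is clear and the decay in space is \eqref{std1}. For $K_1$, take a small $\vartheta>0$. If $|y|\le\vartheta\ell$, then $K_1(x-y,t)\ls K_1(x,t)$. The region $|y|>\vartheta\ell$ contributes $O(\ell^{-5}\|K_1\|_{L^1})$, and $\ell^{-5}\ls K_1$ by \eqref{ell}.
\end{proof}

\begin{lemma}\label{L:conv}
The following estimates hold.

{\rm(i)} $D\circledast S\ls D$.

{\rm(ii)} $M_4\circledast S'\ls M_4$.

{\rm(iii)} $M_5\circledast S\ls M_5+D$.

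{\rm(iv)} $K_1\circledast S\ls K_1+\ell^{-5/4}(\ell^{1/4}+|x|)^{-2}\ls D+H$.
\end{lemma}

\begin{proof}
(i) Since $D\ls\jx^{-3}$, we may integrate $S$ in time first. Then \eqref{Sa} and \eqref{std1} give the bound $\jx^{-3}$.

For the decay in time, the part $s\le t/2$ is $O(\tau^{-3/2}\int\|S\|_{L^1}ds)=O(\tau^{-3/2})$. For $t/2\le s\le t$ we have
\[
S(y,s)\ls(\tau^{1/4}+|y|)^{-8}+(\tau^{1/2}+|y|)^{-6}+(\tau+|y|)^{-4}.
\]
Since $\int_0^\infty D(z,t')\,dt'\ls|z|^{-1}$, inequality \eqref{std2} bounds this part by $\tau^{-3/2}+\tau^{-2}$.

(ii) The bound $\jx^{-4}$ follows in the same way from \eqref{Sb} and \eqref{std1}. The part $s\le t/2$ is $O(\tau^{-1})$. Since $\|M_4\|_{L^1}\ls\tau^{-1/4}$, the part $s\ge t/2$ is $O(\tau^{3/4}\tau^{-2})$.

(iii) Since $\|M_5\|_{L^1}\ls\tau^{-1/2}$, the part $s\ge t/2$ is $O(\tau^{-3/2})$. It is also $O(\jx^{-3})$ as in (i), so it is $O(D)$.

The part $s\le t/2$ is bounded by $M_5(t)*\jx^{-7/2}$. Splitting at $|y|=(\tau^{1/4}+|x|)/2$, we bound this by $M_5+\tau^{-1/2}M_{7/2}$. The last term is $O(M_5)$ when $|x|\le\tau^{1/3}$, and $O(D)$ when $|x|\ge\tau^{1/3}$.

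(iv) Write $\ell=\ell(x,t)$ and $J=\ell^{-5/4}(\ell^{1/4}+|x|)^{-2}$. All quantities change by bounded factors when $x$ moves by a distance at most $2$. So we may assume that $|x|\ge1$.

The functions $\ell$ and $\tau+|x|$ are Lipschitz in $(x,t)$, and both are $\gtrsim\ell$. Hence, for a small $\vartheta>0$,
\[
K_1(x-y,t-s)\ls K_1(x,t)\qquad\text{when }s+|y|\le\vartheta\ell .
\]
This region contributes $O(K_1)$, by \eqref{Sa}. Let $\Omega$ be the remaining region, $s+|y|>\vartheta\ell$.

On $\Omega$ we have
\[
(M_8+D^2)(y,s)\ls(\ell^{1/4}+|y|)^{-8}+(\ell^{1/2}+|y|)^{-6}.
\]
Integrate $K_1$ in time by \eqref{K}, and apply \eqref{std2} with $i=2$. The contribution of $M_8+D^2$ is $O(J)$.

For $H^2$ we integrate over spheres, writing radial functions as functions of the radius. For $z>0$,
\[
\int_{|y|=z}K_1(x-y,t-s)\,dS_y=\frac{2\pi z}{|x|}\int_{||x|-z|}^{|x|+z}K_1(z',t-s)\,z'dz'\ls\frac z{|x|(1+t-s)} .
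\]
Also $zH^2(z,s)\le\ell(z,s)^{-6}$. On $\Omega$, \eqref{ell} gives $\ell(z,s)\gtrsim(s+\ell)^{1/2}+|z-cs|$. Hence the integral of $zH^2$ over the admissible $z$ is $O((s+\ell)^{-5/2})$. The contribution of $H^2$ is therefore at most a constant times
\[
\frac1{|x|}\int_0^t\frac{ds}{(1+t-s)(s+\ell)^{5/2}}
\ls\frac1{|x|}\Big(\frac{\ell^{-3/2}}{\tau+\ell}+\frac{\log(1+\tau)}{(\tau+\ell)^{5/2}}\Big)
\ls\frac{\ell^{-5/4}}{|x|(\tau+\ell)} .
\]
Since $|x|\ge1$ and $\tau+\ell\gtrsim|x|+\ell^{1/2}$, this is $O(J)$.

It remains to show that $J\ls D+H$. If $\ell\gtrsim\tau+|x|$, then $J\ls\min(\tau^{-7/4},\jx^{-13/4})\ls D$. Otherwise $|x|\sim\tau$, and $J\ls\tau^{-2}\ell^{-5/4}$. For $\ell\ge\tau^{4/5}$ this is $O(\tau^{-3})=O(D)$. For $\ell\le\tau^{6/7}$ it is $O(\tau^{-1/2}\ell^{-3})=O(H)$. The two ranges overlap, which completes the proof.
\end{proof}

\end{document}
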